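\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\cY}{\mathsf{Y}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pole}{{\perp\!\!\!\perp}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\ul}{\underline}
\newcommand{\indi}{^{\mathrm{int}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ZFe}{ZF$_\varepsilon$}

\newtheorem{theorem}{Theorem}
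\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\par\smallskip\noindent\small\textbf{Remark.}}{\par\smallskip}

\title{Bar recursion and infinite integers:\\
a short way to realize the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
We give a simpler proof of the theorem of J.-L.~Krivine \cite{K5} that dependent choice, a well
ordering of $\RR$ and the continuum hypothesis are realized by closed $\lambda_c$-terms in the BBC
realizability algebra.

Bar recursion goes back to C.~Spector \cite{Spc}. S.~Berardi, M.~Bezem and T.~Coquand \cite{BBC}, and
then U.~Berger and P.~Oliva \cite{BO}, used variants of it to interpret classical choice principles,
and T.~Streicher \cite{Str} carried this over to classical realizability. Krivine's theorem is the
following. Here $\Vdash F$ means that a closed $\lambda_c$-term realizes $F$, and the bar recursion
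operator $\Psi$ is recalled in section~\ref{alg}.

\begin{theorem}\label{main}
In the BBC algebra over a ground model $\MM$ of ZFC:\\
i) The term $\lambda g\lambda u.\,\Psi gu\,\ul0\,\ul0$ realizes the axioms of countable choice and of
dependent choice.\\
ii) $\Vdash$ ``$\RR$ can be well ordered''.\\
iii) If $\MM\models V=L$, then $\Vdash$ ``every real, and every $\omega$-sequence of ordinals, is
constructible''. If $\MM\models\mathrm{CH}$, in particular if $\MM\models V=L$, then
$\Vdash\mathrm{CH}$.\\
iv) For every closed formula $F$ of analysis, $\MM\models F$ if and only if $\Vdash F$.
\end{theorem}

In \cite{K5}, parts (ii) to (iv) rest on a second paper \cite{K4}. That paper constructs, in any
realizability model, an ultrafilter on the Boolean algebra $\gimel2$ and a well founded elementary
extension of $\MM$. It does so by developing, without extensionality, rank functions for well founded
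relations and a Hartogs-type theorem. The later paper \cite{K6} still refers to it for this
ultrafilter, and points out that the proof is not simple.

We use no result of \cite{K4}. In the BBC algebra, the ultrafilter can be defined by discarding the
parts of $\gimel2$ on which some integer of the ground model is infinite. A one-line $\lambda$-term
shows that this decides every alternative, by the same continuity property that makes bar recursion
work. Countable choice then makes the ultrafilter countably complete. What remains is the textbook
argument for an ultrapower by such an ultrafilter \cite{Sco,Jec}.

Section~\ref{alg} recalls the algebra and proves its continuity by a single simulation, which replaces
two separate arguments of \cite{K5}. Section~\ref{choice} proves (i); the reasoning is that of
\cite{BO,Str,K5}, arranged to treat both axioms at once. Section~\ref{ultra} constructs the
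ultrafilter and is the new part. Section~\ref{wor} proves (ii) to (iv); the idea of obtaining them from
an ultrapower of $\MM$ which contains every real is Krivine's. From the theory of realizability, we
assume only the general facts of \cite{K2,K3} stated in section~\ref{alg}.

\section{The BBC algebra and its continuity}\label{alg}
All the definitions of this section are those of \cite{K5}, and are made in $\MM$. Application
associates to the left.

\smallskip\noindent
$\bullet$ The set $\Lambda$ of \emph{terms} is generated by application from the constants
$\cB,\cC,\cI,\cK,\cW,\cc,\cA$, the variables $\pp$ and $\vec\qq=\qq_0,\dots,\qq_N$, and the
\emph{oracles}. There is one oracle $\bigwedge_i\xi_i$ for each sequence $(\xi_i)_{i\in\NN}$ of
variable-free terms. An oracle is a constant: it has no proper subterm.

\smallskip\noindent
$\bullet$ The set $\Pi$ of \emph{stacks} consists of the lists $t_1\cdot\ldots\cdot t_n\cdot\pi_0$ of
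terms, $\pi_0$ being the empty stack. The \emph{continuations} are $\kk_{\pi_0}=\cA$ and
$\kk_{t\cdot\pi}=\ell_t\kk_\pi$, where $\ell_t=\cC(\cB\cC\cB)t$.

\smallskip\noindent
$\bullet$ The \emph{numerals} are $\ul0=\cK\cI$ and $\ul{n+1}=\sigma\ul n$, where
$\sigma=\cB\cW(\cC(\cB\cB\cB))$.

\smallskip\noindent
$\bullet$ A \emph{process} is a pair $\xi\star\pi$ of a term and a stack. \emph{Execution} is the
preorder $\succ$ generated by the steps
\[
\begin{array}{ll}
\xi\eta\star\pi\succ\xi\star\eta\cdot\pi &
\cI\star\xi\cdot\pi\succ\xi\star\pi\\
\cB\star\xi\cdot\eta\cdot\zeta\cdot\pi\succ\xi\star\eta\zeta\cdot\pi &
\cK\star\xi\cdot\eta\cdot\pi\succ\xi\star\pi\\
\cC\star\xi\cdot\eta\cdot\zeta\cdot\pi\succ\xi\star\zeta\cdot\eta\cdot\pi\qquad &
\cW\star\xi\cdot\eta\cdot\pi\succ\xi\star\eta\cdot\eta\cdot\pi\\
\cc\star\xi\cdot\pi\succ\xi\star\kk_\pi\cdot\pi &
\cA\star\xi\cdot\pi\succ\xi\star\pi_0\\
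\bigwedge_i\xi_i\star\ul n\cdot\pi\succ\xi_n\star\pi.
\end{array}
\]
$\bullet$ The set $\pole$ consists of the processes whose execution reaches a process with head $\pp$.

\smallskip
We write $\xi\succ\eta$ if $\xi\star\pi\succ\eta\star\pi$ for all $\pi$. The rules give
$\sigma\nu\phi\xi\succ\phi\star\nu\phi\xi$ in the following sense:
$\sigma\nu\star\phi\cdot\xi\cdot\pi\succ\phi\star\nu\phi\xi\cdot\pi$. They also give
$\kk_\pi\star\xi\cdot\varpi\succ\xi\star\pi$, by induction on $\pi$. Execution is deterministic, so
\begin{equation}\label{push}
\xi\eta\star\pi\in\pole\iff\xi\star\eta\cdot\pi\in\pole .
\end{equation}
We write $\lambda$-terms for their translations into combinators. These satisfy
$(\lambda x.\,t)\star\xi\cdot\pi\succ t[\xi/x]\star\pi$, also after terms have been substituted for the
other variables \cite[\S1]{K3}. A \emph{closed $\lambda_c$-term} is a term built from
$\cB,\cC,\cI,\cK,\cW,\cc$ alone.

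\subsection*{Realized formulas}
The language of \ZFe\ has the relations $\neps,\notin,\subset$ and a function symbol for each
functional definable in $\MM$. We shall use $n+1=n\cup\{n\}$, the rank $\rk x$, the ordered pair, and
$f[x]=\{y\,;\,(x,y)\in f\}$. Every sequence $(a_n)_{n\in\NN}$ of $\MM$ is of the form $n\mapsto f[n]$.

Each closed formula $F$ with parameters in $\MM$ has a value $\|F\|\subset\Pi$, and $\xi\Vdash F$ means
that $\xi\star\pi\in\pole$ for all $\pi\in\|F\|$. The clauses we need are
\begin{gather*}
\|\bot\|=\Pi,\qquad\|a\neps b\|=\{\pi\,;\,(a,\pi)\in b\},\qquad
\|a\ne b\|=\Pi\text{ if }a=b,\ \emptyset\text{ otherwise},\\
\|F\to F'\|=\{\xi\cdot\pi\,;\,\xi\Vdash F,\ \pi\in\|F'\|\},\qquad
\|\forall x\,F[x]\|=\textstyle\bigcup_a\|F[a]\|,\\
\|\forall n\indi F[n]\|=\{\ul n\cdot\pi\,;\,n\in\NN,\ \pi\in\|F[n]\|\}.
\end{gather*}
As usual, $\neg F$ is $F\to\bot$ and $\exists x\,F$ is $\neg\forall x\neg F$. By (\ref{push}),
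$\xi\Vdash F\to F'$ iff $\xi\eta\Vdash F'$ for all $\eta\Vdash F$, and
$\xi\Vdash\forall n\indi F[n]$ iff $\xi\ul n\Vdash F[n]$ for all $n$.

The following facts hold in every realizability algebra \cite{K2}, \cite[\S1]{K3}.

\smallskip\noindent
$\bullet$ The formulas $F$ such that $\Vdash F$ are closed under classical deduction. They include the
identities of $\MM$ and the axioms of \ZFe. These axioms give pairing, union, power set and infinity
for $\eps$, and the schemes of $\eps$-induction, comprehension and collection for all formulas of the
language. They define $x\in y$ as $(\exists z\eps y)\,x\simeq z$, where $\simeq$ is extensional
equivalence, and they imply ZF for $\in$ and $\simeq$.

\smallskip\noindent
$\bullet$ The quantifier $\forall n\indi$ is, up to realized equivalence, the restriction of
$\forall n$ to a predicate $\mathrm{int}(n)$. This predicate holds of $0$, is preserved by
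$n\mapsto n+1$, and satisfies induction for all formulas. (With our numerals, the reason for induction
is that $\ul n\,\phi\,\xi\Vdash F[n]$ if $\xi\Vdash F[0]$ and
$\phi\Vdash\forall y(F[y]\to F[y+1])$.)

\smallskip
We do not have $\Vdash\bot$, because $\pp$ never appears in the execution of $\theta\star\pi_0$ when
$\theta$ is a closed $\lambda_c$-term. Let $\cN$ be an arbitrary two-valued model of the realized
formulas, and $\cN_\in$ the model of ZF given by its relations $\in$ and $\simeq$. By completeness, to
prove $\Vdash F$ it is enough to prove that $F$ holds in $\cN$. The \emph{integers of $\cN$} are its
individuals which satisfy $\mathrm{int}$.

\subsection*{Continuity}
\begin{theorem}\label{cont}
Let $U$ and $\xi_0,\xi_1,\dots$ be terms. Suppose that $U\psi\Vdash\bot$ whenever
$\psi\ul i\succ\xi_i$ for all $i$. Then there is $k\in\NN$ such that $U\psi\Vdash\bot$ whenever
$\psi\ul i\succ\xi_i$ for all $i<k$.
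\end{theorem}
\begin{proof}
Let $o=\bigwedge_i(\lambda\pp\lambda\vec\qq.\,\xi_i)$ and
$\phi=\cC(\dots\cC(\cC o\pp)\qq_0\dots)\qq_N$. Then
\[
\phi\star\ul i\cdot\pi\ \succ\ o\star\ul i\cdot\pp\cdot\vec\qq\cdot\pi\ \succ\ \xi_i\star\pi ,
\]
while on a stack which does not begin with a numeral, $\phi$ halts with $\cC$ or $o$ in head position.
By hypothesis, the execution of $U\phi\star\pi_0$ is a finite sequence $X_0,\dots,X_r$ of processes,
the last of which has head $\pp$. Choose $k$ greater than every $i$ such that the stack of some $X_j$
begins with $\ul i$. Fix $\psi$ with $\psi\ul i\succ\xi_i$ for $i<k$.

A \emph{variant} of a term is obtained by replacing some occurrences of $\phi$ by $\psi$, and some
occurrences of $\cA$ by continuations. A variant of the stack $t_1\cdot\ldots\cdot t_n\cdot\pi_0$ is a
stack $t'_1\cdot\ldots\cdot t'_n\cdot\varpi$, where $t'_i$ is a variant of $t_i$ and $\varpi$ is any
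stack. A numeral has no variant but itself. If $\pi'$ is a variant of $\pi$, then
$\kk_{\pi'}=\ell_{t'_1}(\dots(\ell_{t'_n}\kk_\varpi))$ is a variant of $\kk_\pi$.

We show by downward induction on $j$ that every variant $t'\star\pi'$ of $X_j=t\star\pi$ lies
in~$\pole$. If $j=r$, then $t'=\pp$. If $j<r$, there are three cases.

\smallskip\noindent
$\bullet$ $t=\phi$ and $t'=\psi$. Then $\pi=\ul i\cdot\rho$ and $\pi'=\ul i\cdot\rho'$ with $i<k$, and
$\xi_i\star\rho$ comes later in the sequence. Its variant $\xi_i\star\rho'$ lies in $\pole$. Hence so
does $\psi\ul i\star\rho'$, and so does $t'\star\pi'$ by (\ref{push}).

\smallskip\noindent
$\bullet$ $t=\cA$ and $t'=\kk_\varpi$. Then $\pi=u\cdot\rho$ and $X_{j+1}=u\star\pi_0$. We have
$t'\star\pi'\succ u'\star\varpi$, which is a variant of $X_{j+1}$.

\smallskip\noindent
$\bullet$ Otherwise $t'$ is the same constant as $t$, or $t=uv$ and $t'=u'v'$ for variants $u',v'$ of
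$u,v$. The rule which takes $X_j$ to $X_{j+1}$ then takes $t'\star\pi'$ to a variant of $X_{j+1}$. For
the oracles and for $\cc$, this uses the two observations above.

\smallskip\noindent
For every stack $\pi$, the process $U\psi\star\pi$ is a variant of $X_0$. Thus $U\psi\Vdash\bot$.
\end{proof}

\begin{remark}
From now on, the only special properties of the algebra that we use, apart from
$\nVdash\bot$, are (\ref{push}) and theorem~\ref{cont}.
\end{remark}

\subsection*{The bar recursion operator}
Let $\cY$ be Turing's fixed point combinator, so that $\cY\xi\succ\xi(\cY\xi)$. With
$T=\lambda x\lambda y.\,yx$, put
\begin{align*}
\chi&=\lambda k\lambda f\lambda z\lambda i.\;
kT(\lambda d.\,\cK\cI)\,\big(iT(\lambda d.\,\cK)\big)\,(fi)\,z,\\
\Psi&=\lambda g\lambda u.\;\cY\Big(\lambda h\lambda k\lambda f.\;
u\big(\chi kf\,(g\,(\lambda z.\,h(\sigma k)(\chi kfz)))\big)\Big).
\end{align*}
In $\chi$, the numerals $k$ and $i$ are decremented in turn, starting with $k$, until one of them is
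found to be zero. Hence
\begin{equation}\label{chi}
\chi\ul k\,\phi\,\zeta\,\ul i\succ\phi\ul i\quad\text{if }i<k,\qquad\qquad
\chi\ul k\,\phi\,\zeta\,\ul i\succ\zeta\quad\text{if }i\ge k.
\end{equation}
For any terms $G,U$, we have $\Psi GU\succ H$, where $H$ is the fixed point $\cY(\dots)$ with $G,U$ in
place of $g,u$. For each $k$ and $\phi$, unfolding it gives a term $\eta$ such that
\begin{equation}\label{bar}
H\ul k\,\phi\succ U\big(\chi\ul k\,\phi\,(G\eta)\big)\qquad\text{and}\qquad
\eta\zeta\succ H\,\ul{k+1}\,(\chi\ul k\,\phi\,\zeta)\ \text{ for all }\zeta.
\end{equation}

\section{Realizing countable and dependent choice}\label{choice}
The two axioms of theorem~\ref{main}(i) are the following schemes, where $F$ is any formula of \ZFe\
with parameters:
\begin{align*}
&\text{(CC)}&\forall n\exists x\,F[n,x]&\to\exists f\,\forall n\indi F[n,f[n]],\\
&\text{(DC)}&\forall x\exists y\,F[x,y]&\to\exists f\,\forall n\indi F[f[n],f[n+1]].
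\end{align*}

\begin{theorem}\label{dc}
The term $\lambda g\lambda u.\,\Psi gu\,\ul0\,\ul0$ realizes
\[
\forall n\forall x\exists y\,F[n,x,y]\to\exists f\,\forall n\indi F[n,f[n],f[n+1]].
\]
The same term realizes {\rm CC} and {\rm DC}.
\end{theorem}
\begin{proof}
Let $G\Vdash\forall n\forall x\neg\forall y\neg F[n,x,y]$ and
$U\Vdash\forall f\neg\forall n\indi F[n,f[n],f[n+1]]$, and take $H$ as in (\ref{bar}). We must show
$H\ul0\,\ul0\Vdash\bot$. Assume the contrary. Starting from $a_0=\emptyset$ and $\phi_0=\ul0$, we choose
sets $a_k$ and terms $\phi_k,\zeta_k$ so that, for every $k$,
\[
H\ul k\,\phi_k\nVdash\bot,\qquad\text{and for }i<k:\quad
\phi_k\ul i\succ\zeta_i,\quad\zeta_i\Vdash F[i,a_i,a_{i+1}].
\]
Suppose that stage $k$ is reached. Let $\eta_k$ be given by (\ref{bar}) for $k$ and $\phi_k$, and put
$\psi_k=\chi\ul k\,\phi_k(G\eta_k)$. By (\ref{chi}) and (\ref{bar}),
\begin{equation}\label{bad}
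U\psi_k\nVdash\bot,\qquad\psi_k\ul i\succ\zeta_i\ \text{ for }i<k,\qquad
\psi_k\ul i\succ G\eta_k\ \text{ for }i\ge k.
\end{equation}
If $G\eta_k$ realized $\bot$, then $\psi_k$ would realize $\forall n\indi F[n,f[n],f[n+1]]$ for any $f$
with $f[i]=a_i$ for $i\le k$, and $U\psi_k$ would realize $\bot$. So $G\eta_k\nVdash\bot$, and therefore
$\eta_k\nVdash\forall y\neg F[k,a_k,y]$. This gives $a_{k+1}$ and $\zeta_k\Vdash F[k,a_k,a_{k+1}]$ with
$\eta_k\zeta_k\nVdash\bot$. By (\ref{chi}) and (\ref{bar}), we reach stage $k+1$ with
$\phi_{k+1}=\chi\ul k\,\phi_k\zeta_k$.

Now take $f$ with $f[i]=a_i$ for all $i$. Any $\psi$ such that $\psi\ul i\succ\zeta_i$ for all $i$
realizes $\forall n\indi F[n,f[n],f[n+1]]$, so that $U\psi\Vdash\bot$. Theorem~\ref{cont} gives an
integer $k$ which contradicts (\ref{bad}).

DC is the case where $n$ does not occur in $F$. CC follows from the case where $x$ does not occur,
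since a realizer of $\forall f\neg\forall n\indi F[n,f[n]]$ also realizes
$\forall f\neg\forall n\indi F[n,f[n+1]]$.
\end{proof}

\section{An ultrafilter defined by infinite integers}\label{ultra}
The letters $P,Q$ denote formulas of ordinary set theory, read in $\MM$; they may contain functionals.
Let $\langle P(\vec x)\rangle$ be the functional with value $1$ where $P(\vec x)$ is true and $0$
elsewhere. Define a formula of \ZFe\ by
\[
\Box P\ \equiv\ \neg(\langle P\rangle\ne1).
\]
For closed $P$, a term $\tau$ realizes $\Box P$ exactly when:

\smallskip
$\tau\xi\Vdash\bot$ for every $\xi\Vdash\bot$, if $P$ is true;

$\tau\xi\Vdash\bot$ for every term $\xi$, if $P$ is false.

\smallskip\noindent
The next lemma is the usual preservation of Horn formulas, with witnesses added. The lists
$P_1,\dots,P_r$ and $\vec y$ may be empty.

\begin{lemma}[Transfer]\label{transfer}
If $\MM\models\forall\vec x\,(P_1\wedge\dots\wedge P_r\to\exists\vec y\,Q)$, then $\cN$ satisfies
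$\forall\vec x\,(\Box P_1\wedge\dots\wedge\Box P_r\to\exists\vec y\,\Box Q)$.
\end{lemma}
\begin{proof}
Fix $\vec x$ in $\MM$, terms $\tau_i\Vdash\Box P_i$ and
$\xi\Vdash\forall\vec y\,(\langle Q\rangle\ne1)$. Either some $P_i$ is false, or $\xi\Vdash\bot$. In both
cases $\tau_1(\dots(\tau_r\xi))\Vdash\bot$. So $\lambda z_1\dots\lambda z_r\lambda u.\,z_1(\dots(z_ru))$
realizes a formula classically equivalent to the one stated.
\end{proof}

By transfer and induction, every integer $n$ of $\cN$ satisfies $\Box(n\in\NN)$.

Inside $\Box$, let $n<\nu$ abbreviate ``$\nu\in\NN$ and $n\in\nu$''. For variables $n,\nu$ not occurring
in $P$, we define
\[
\DD P\ \equiv\ \exists\nu\,\forall n\indi\,\Box(P\vee n<\nu).
\]

\begin{remark}
One may picture the individuals of $\cN$ as $\MM$-valued functions on the Stone space of $\gimel2$.
Then $\Box P$ says that $P$ holds at every point. $\DD P$ says that $P$ can fail only at points where
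a certain $\nu$ exceeds all the integers of $\cN$. The proofs do not use this picture.
\end{remark}

\begin{theorem}\label{uf}
The following hold in $\cN$, for all values of the free variables.\\
i) $\Box P\to\DD P$. If $\MM\models\forall\vec x\,(P_1\wedge\dots\wedge P_r\to Q)$, then
$\DD P_1\wedge\dots\wedge\DD P_r\to\DD Q$.\\
ii) $\neg\DD(0=1)$.\\
iii) $\DD P\vee\DD\neg P$.\\
iv) $\forall k\indi\DD P(k)\to\DD\big((\forall k\in\NN)P(k)\big)$.
\end{theorem}
\begin{proof}
i) The first claim follows by transfer, with any $\nu$. For the second, let $\nu_1,\dots,\nu_r$ be
witnesses for $\DD P_1,\dots,\DD P_r$. Transfer gives $\nu$ with
$\Box\,\forall n(n<\nu_1\vee\dots\vee n<\nu_r\to n<\nu)$. By transfer again, $\nu$ is a witness for
$\DD Q$.

\smallskip
For (ii) and (iii) we give realizers. The formula $\DD P$ is the negation of
\[
ZP\ \equiv\ \forall\nu\,\neg\forall n\indi\,\Box(P\vee n<\nu).
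\]
For $m\in\NN\cup\{\infty\}$, let
\[
S_m=\{\tau\in\Lambda\,;\ \tau\,\ul n\,\xi\Vdash\bot\text{ whenever }\xi\Vdash\bot\text{ or }n\ge m\}.
\]
Thus $S_m\subset S_\infty$. Let $P$ be closed. If $P$ is true, the set of realizers of
$\forall n\indi\Box(P\vee n<\nu)$ is $S_\infty$. If $P$ is false, it is $S_\nu$, or $S_0$ when
$\nu\notin\NN$. Therefore $U\Vdash ZP$ means:

\smallskip
$U\tau\Vdash\bot$ for every $\tau\in S_\infty$, if $P$ is true;

$U\tau\Vdash\bot$ for every finite $m$ and every $\tau\in S_m$, if $P$ is false.

\smallskip\noindent
ii) Let $J=\cY(\lambda h\lambda n\lambda t.\;tn(h(\sigma n)t))$, so that
$J\ul n\,\tau\succ\tau\,\ul n\,(J\,\ul{n+1}\,\tau)$. If $\tau\in S_m$ with $m$ finite, then
$J\ul m\,\tau\Vdash\bot$, and by downward induction $J\ul0\,\tau\Vdash\bot$. Hence
$J\ul0\Vdash Z(0=1)$.

\smallskip\noindent
iii) We show that, for all values of the parameters,
\[
\lambda u\lambda v.\;u\Big(\lambda n\lambda x.\;v\big(\chi n(\cK\cI)(\cK x)\big)\Big)
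\ \Vdash\ ZP\to(Z\neg P\to\bot).
\]
Let $U\Vdash ZP$ and $V\Vdash Z\neg P$. Put $\rho_{n,\xi}=\chi\ul n(\cK\cI)(\cK\xi)$. The argument
$\tau$ which is passed to $U$ satisfies $\tau\,\ul n\,\xi\succ V\rho_{n,\xi}$, and we need
$U\tau\Vdash\bot$. By (\ref{chi}),
\[
\rho_{n,\xi}\,\ul i\succ\cI\ \text{ for }i<n,\qquad\qquad
\rho_{n,\xi}\,\ul i\succ\cK\xi\ \text{ for }i\ge n.
\]
If $\xi\Vdash\bot$, then $\rho_{n,\xi}\in S_n$, so $V\rho_{n,\xi}\Vdash\bot$ whether $P$ is true or
false. Hence $\tau\in S_\infty$. If $P$ is true, we are done.

If $P$ is false, then $V\psi\Vdash\bot$ for every $\psi\in S_\infty$, in particular whenever
$\psi\ul i\succ\cI$ for all~$i$. By theorem~\ref{cont}, there is $m\in\NN$ such that it is enough to have
this for $i<m$. So $V\rho_{n,\xi}\Vdash\bot$ for all $n\ge m$ and all $\xi$. Hence $\tau\in S_m$, and
again $U\tau\Vdash\bot$.

\smallskip\noindent
iv) We reason in $\cN$. Apply CC to the formula
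$\mathrm{int}(k)\to\forall n\indi\Box(P(k)\vee n<\nu)$, in the variables $k,\nu$. We get $f$ such that
$\Box(P(k)\vee n<f[k])$ for all integers $k,n$. Induction on the integer $j$, with transfer at each step,
gives $\Box(\forall k\in j)(P(k)\vee n<f[k])$. For $j=n+1$, this is
\begin{equation}\label{bounded}
\Box(\forall k\in n+1)(P(k)\vee n<f[k]).
\end{equation}
In $\MM$, for every $f$ and all values of the parameters, there is $\nu$ such that
\begin{equation}\label{diag}
(\forall n\in\NN)\Big((\forall k\in n+1)(P(k)\vee n<f[k])\ \to\ (\forall k\in\NN)P(k)\vee n<\nu\Big).
\end{equation}
Indeed, any $\nu$ will do if $P(k)$ holds for all $k\in\NN$. If $P(k_0)$ fails, take an integer $\nu$ which
is at least $k_0$, and at least $f[k_0]$ if that is an integer. For $n\ge\nu$, the premise is then false at
$k_0$.

By transfer, $\cN$ contains some $\nu$ for which (\ref{diag}) holds under $\Box$. By (\ref{bounded}) and
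transfer, $\Box((\forall k\in\NN)P(k)\vee n<\nu)$ for every integer $n$, as required.
\end{proof}

\section{A well ordering of $\RR$ and the continuum hypothesis}\label{wor}
We work in $\cN$ and follow the classical treatment of countably complete ultrapowers
\cite[ch.~17]{Jec}. We give the details because $\eps$ is not extensional. Put
\[
y\E x\ \equiv\ \DD(y\in x),\qquad\qquad x\sim y\ \equiv\ \DD(x=y).
\]
By theorem~\ref{uf}(i), $\sim$ is an equivalence relation compatible with $E$.

\begin{lemma}[\L o\'s]\label{los}
Let $P(\vec x)$ be written with $\in$ and $=$. The structure $(\cN,E,\sim)$ satisfies $P(\vec x)$ if and
only if $\DD P(\vec x)$. In particular, it is an elementary extension of $\MM$.
\end{lemma}
\begin{proof}
We argue by induction on $P$. By theorem~\ref{uf}(i)--(iii), $\DD$ commutes with $\wedge$ and $\neg$. By
(i), $\DD P(y)$ implies $\DD\exists z\,P(z)$. Conversely, transfer gives $y$ with
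$\Box(\exists z\,P(z)\to P(y))$, and for this $y$, $\DD\exists z\,P(z)$ implies $\DD P(y)$. Finally, if
$\MM\models P(\vec a)$, then $\Box P(\vec a)$ holds by transfer.
\end{proof}

\begin{lemma}\label{wf}
i) Induction along $E$ is valid for every formula $F$ of \ZFe.\\
ii) For every $x$, there is $b$ such that each $y\E x$ is $\sim$ to some $y'\eps b$.
\end{lemma}
\begin{proof}
i) Suppose that $F$ fails somewhere, and that every $x$ where it fails has an $E$-predecessor where it
fails. Apply DC to $\neg F[y]\wedge(\neg F[x]\to y\E x)$. We get $f$ with $f[n+2]\E f[n+1]$ for every
integer $n$. Theorem~\ref{uf}(iv) gives $\DD\big((\forall n\in\NN)\,f[n+2]\in f[n+1]\big)$. By foundation in
$\MM$, this contradicts theorem~\ref{uf}(i) and (ii).

ii) Let $b$ be the value at $x$ of the functional $(x\cup\{\emptyset\})\times\Pi$. The formulas
$y'\neps b$ and $\langle y'\in x\cup\{\emptyset\}\rangle\ne1$ always have the same value, so $y'\eps b$ is
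equivalent to $\Box(y'\in x\cup\{\emptyset\})$. Given $y$, transfer provides $y'\eps b$ with
$\Box(y\in x\to y'=y)$. If $y\E x$, then $y'\sim y$.
\end{proof}

\begin{lemma}[Mostowski]\label{mos}
A formula of \ZFe\ defines a map $c$ on $\cN$, with values determined up to $\simeq$, such that
$c(x)\simeq\{c(y)\,;\,y\E x\}$, and $c(x)\simeq c(x')$ if and only if $x\sim x'$.
\end{lemma}
\begin{proof}
We form ordered pairs with the pairing functional of $\MM$. It remains injective in $\cN$, since the
projection identities are preserved. Call $R$ a \emph{partial collapse} if, whenever $(x,u)\eps R$:

\smallskip
for each $y\E x$, there are $y'\sim y$ and $v\in u$ with $(y',v)\eps R$;

for each $v\in u$, there are $v'\simeq v$ and $y\E x$ with $(y,v')\eps R$.

\smallskip\noindent
If $R,R'$ are partial collapses, $(x,u)\eps R$ and $(x',u')\eps R'$, then $x\sim x'$ iff $u\simeq u'$. We
prove this by $E$-induction on $x$. The predecessors of $x$ are paired by $R$ with the members of $u$, up to
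$\sim$ and $\simeq$, and likewise for $x',R',u'$. By the induction hypothesis, two of these predecessors,
one on each side, are $\sim$ iff the members paired with them are $\simeq$. So $x,x'$ have the same
predecessors iff $u,u'$ have the same members. Both $(\cN,E,\sim)$ and $\cN_\in$ are extensional, which
gives the claim.

Next, every $x$ is a first coordinate in some partial collapse, again by $E$-induction. A union of partial
collapses is a partial collapse. So lemma~\ref{wf}(ii) and collection give a single one, $R$, in which every
predecessor of $x$ is a first coordinate up to $\sim$. Let $u$ have as $\eps$-elements the $v$ such that
$(y,v)\eps R$ for some $y\E x$. Adding $(x,u)$ to $R$ gives a partial collapse.

Define $c(x)$ as any $u$ such that $(x,u)$ belongs to a partial collapse.
\end{proof}

Let $\WW$ be the range of $c$. It is a transitive class of $\cN_\in$, and by lemmas~\ref{los}
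and~\ref{mos},
\[
\WW\models P(c(\vec x))\iff\DD P(\vec x).
\]
So $\WW$ satisfies the same sentences as $\MM$, and in particular ZFC.

\begin{theorem}\label{inner}
$\WW$ contains every ordinal of $\cN_\in$ and every $\omega$-sequence of elements of~$\WW$.
\end{theorem}
\begin{proof}
\emph{Ordinals.} We have $\Box(\rk x\text{ is an ordinal})$, so $c(\rk x)$ is an ordinal. If
$(y,\pi)\in x$ in $\MM$, then $\rk y\in\rk x$. Hence $\cI$ realizes
$\forall x\forall y(\langle\rk y\in\rk x\rangle\ne1\to y\neps x)$. It follows that $y\eps x$ implies
$c(\rk y)\in c(\rk x)$. By $\eps$-induction, every ordinal $x$ satisfies $x\le c(\rk x)$, and so belongs to
the transitive class $\WW$.

\emph{Sequences.} We have $c(0)\simeq\emptyset$ and $c(n+1)\simeq c(n)\cup\{c(n)\}$. By induction on each
side, $c$ maps the integers of $\cN$ onto $\omega$. Let $s:\omega\to\WW$ be a function in $\cN_\in$. Apply
CC to $\mathrm{int}(n)\to c(x)\simeq s(c(n))$. We get $f$ with $c(f[n])\simeq s(c(n))$ for every integer
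$n$. By transfer, there is $g$ such that
\[
\Box\big(g\text{ is a function with domain }\NN\text{, and }(\forall n\in\NN)\,g(n)=f[n]\big).
\]
Then $c(g)$ is a function with domain $\omega$, and its value at $c(n)$ is $c(f[n])$ for every integer $n$.
So $s\simeq c(g)$ belongs to $\WW$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Part (i) is contained in theorem~\ref{dc}. For the other parts, we identify $\RR$ with $2^\omega$. By
theorem~\ref{inner}, $\WW$ and $\cN_\in$ have the same $\omega$ and the same $\RR$.

ii) Since $\WW$ satisfies the axiom of choice, it contains a bijection from an ordinal onto~$\RR$.

iii) If $\MM\models V=L$, then $\WW\models V=L$. By absoluteness, every element of $\WW$ is then
constructible in $\cN_\in$. This includes all reals and all $\omega$-sequences of ordinals. If
$\MM\models\mathrm{CH}$, the ordinal in (ii) can be taken to be $\omega_1^{\WW}$, which is at most
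$\omega_1$. As $\RR$ is uncountable, it has cardinal $\aleph_1$ in $\cN_\in$.

These statements hold in every $\cN$, so they are realized by closed $\lambda_c$-terms.

iv) A closed formula $F$ of analysis has its quantifiers restricted to $\omega$ and $\RR$. It therefore has
the same truth value in $\cN_\in$ as in $\WW$, and hence as in $\MM$. So $\Vdash F$ if $\MM\models F$, and
$\Vdash\neg F$ otherwise. The two cannot both be realized, since $\nVdash\bot$.
\end{proof}

\begin{remark}
The integers of $\cN$ satisfy Peano's axioms with induction for all formulas, so $c$ is an isomorphism from
them onto $\omega$. Formulas of analysis may thus be read with either notion of integer.
\end{remark}

\begin{remark}
The ultrafilter of \cite{K4} exists in every realizability model, and we have not reproved that more general
result. It is the only ultrafilter on $\gimel2$ with a well founded ultrapower (see \cite[\S2]{K6}), so in
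the BBC algebra it coincides with ours. This identification is not needed above.
\end{remark}

\end{document}
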